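\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Torsion and the Volume of 3-Cusped Manifolds]{Torsion and the Volume of 3-Cusped Hyperbolic 3-Manifolds with Libroid Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that an orientable hyperbolic 3-manifold with 3 cusps has volume at least $1.5V_8=5.49\ldots$ when all of its second homology classes are libroid. We give a short proof, which also raises the bound to the sharp value $2V_8=7.32\ldots$. A twisted Reidemeister torsion locates a norm-minimizing surface with annular compressions to two different cusps. Compressing it produces guts with four pared annuli.
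\end{abstract}

\maketitle

\section{Introduction}

By work of J{\o}rgensen and Thurston \cite{Th1}, for each $n$ there is a least volume among orientable hyperbolic 3-manifolds with $n$ cusps.

For $n=0$ it is $0.94\ldots$, by Gabai, Meyerhoff and Milley \cite{GMM}, and for $n=1$ it is $2.02\ldots$, by Cao and Meyerhoff \cite{CM}.

For $n=2$, Agol \cite{Ag} showed that it equals the volume $V_8=3.66\ldots$ of the regular ideal octahedron. For $n=4$, Yoshida \cite{Yo} showed that it equals $2V_8$.

For $n=3$, the conjectured minimum is $5.33\ldots$, the volume of the 3-chain link complement \cite{Ag}. Zhang \cite{Zh} approached this case through the Thurston norm. A class in $H_2(M,\partial M)$ is \emph{libroid} if its sutured guts, in the sense of \cite{AZ}, consist of solid tori and thickened tori. The main theorem of \cite[Theorem 1.3]{Zh} says that a 3-cusped manifold with only libroid classes has volume at least $1.5V_8$. Its proof, the only earlier one we know, uses the invariance theorems of \cite{AZ}, an exchange operation on guts, doubled guts, Yoshida's estimates, and a long case analysis in a double cover.

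We replace all of this by two statements. The first has no libroid hypothesis.

\begin{theorem}\label{thm:twocusps}
Let $M$ be an orientable hyperbolic 3-manifold of finite volume. Suppose that some norm-minimizing surface has boundary curves of both orientations on each of two different cusps. Then $\Vol(M)\ge 2V_8$.
\end{theorem}

Some multiple of a libroid class is represented by a \emph{fibroid}, a surface whose complement consists of $I$-bundle \emph{pages} and toral \emph{bindings} (Definition \ref{def:fibroid}). A binding that meets a cusp gives an annular compression, and this creates boundary curves of both orientations there. The second statement supplies such bindings.

\begin{theorem}\label{thm:plane}
Let $M$ be an orientable hyperbolic 3-manifold of finite volume with 3 cusps, all of whose nonzero classes in $H_2(M,\partial M)$ are libroid. For each cusp $T$ there is a subspace $E_T\subset H_2(M,\partial M;\Q)$ of codimension at most one such that every fibroid for a nonzero class in $E_T$ has a binding meeting $T$.
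\end{theorem}

Intersecting two of these subspaces gives Zhang's theorem with a better constant.

\begin{theorem}\label{thm:main}
Let $M$ be an orientable hyperbolic 3-manifold of finite volume with 3 cusps, all of whose nonzero classes in $H_2(M,\partial M)$ are libroid. Then $\Vol(M)\ge 2V_8>1.5V_8$.
\end{theorem}

The Borromean rings complement attains the bound (Remark \ref{rem:sharp}). We make no claim about 3-cusped manifolds that have a non-libroid class.

The plan of attaching a plane of classes to each cusp and intersecting two planes is Zhang's \cite[Section 7]{Zh}. The difference is that we read the planes off one rational function, a twisted torsion, and never have to compare the guts of different surfaces. Annular compression until none remains is Agol's method \cite{Ag}, and the count of four pared annuli occurs in \cite{Yo}. Agol and Dunfield \cite[Section 4.1]{AD} showed that a taut book of $I$-bundles is a homology product for suitable $\mathrm{SL}_2(\C)$ coefficients; Lemma \ref{lem:page} and the acyclicity in Lemma \ref{lem:leading} follow their arguments. For relations between torsion and the sutured complement of a surface, see \cite{FK} and, in the $L^2$ setting, \cite{BFH,Du}. Lemma \ref{lem:zone} imitates the classical argument that follows a zone around a polytope with centrally symmetric faces.

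Apart from definitions, nothing from \cite{Zh} or \cite{AZ} is used. The outside results we need are the characteristic submanifold theorem, the guts volume estimate, Thurston's deformation theorem, and elementary properties of torsion.

\medskip
{\bf Organization.}

Section \ref{sec:pared} recalls pared guts and proves three lemmas on pages and bindings.

Section \ref{sec:volume} proves Theorem \ref{thm:twocusps}.

Section \ref{sec:torsion} computes the leading part of the torsion from a fibroid.

Section \ref{sec:main} deduces Theorems \ref{thm:plane} and \ref{thm:main}.

\section{Pared Guts, Pages and Bindings}\label{sec:pared}

Throughout, $M$ is a compact oriented 3-manifold whose interior is hyperbolic of finite volume, and its boundary tori are called cusps. Recall that an essential loop in one cusp is not homotopic into another. Also, for a cusp $T$, an element of $\pi_1(M)$ commuting with a nontrivial element of $\pi_1(T)$ lies in $\pi_1(T)$. We write $x$ for the Thurston norm \cite{Th2}.

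\begin{definition}
A nonempty, oriented, properly embedded surface $X\subset M$ is \emph{norm-minimizing} if each component has negative Euler characteristic and $-\chi(X)=x([X])$. It is \emph{properly norm-minimizing} if in addition, on each cusp, all curves of $\partial X$ are oriented alike.
\end{definition}

Such a surface is essential. Let $N$ be the complement of an open product neighborhood of $X$, and put $P=N\cap\partial M$. The rest of $\partial N$ is $\partial_0N=X_+\sqcup X_-$, two parallel copies of $X$. The coorientation points out of $N$ along $X_+$ and into $N$ along $X_-$. The pair $(N,P)$ is a pared manifold \cite[Lemma 3.2]{Ag}. In particular, an essential loop in one component of $P$ is not homotopic in $N$ into another.

We use the characteristic submanifold of $(N,\partial_0N)$ in the following form, in which redundant parallel annuli and annuli parallel to $P$ have been discarded.

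\begin{theorem}[{\cite{JS,Jo}; see \cite[Section 11]{Mo}, \cite[Chapter 5]{CaM}}]\label{thm:JSJ}
There is a family $\cA$ of disjoint essential annuli in $(N,\partial_0N)$ that cuts $N$ into $\pi_1$-injective pieces of three kinds.
\begin{enumerate}
\item \emph{Pages}: $I$-bundles over surfaces of negative Euler characteristic, meeting $\partial_0N$ in their horizontal boundary.
\item \emph{Bindings}: solid tori, or collars of tori of $P$, meeting $\partial_0N$ in a nonempty family of parallel annuli that are essential in $M$. If these are longitudinal annuli of a solid torus, there are at least three of them.
\item \emph{Guts}: acylindrical pared manifolds, whose parabolic locus is the part of the boundary outside $\partial_0N$. They meet $\partial_0N$ in surfaces all of whose components have negative Euler characteristic.
\end{enumerate}
No annulus of $\cA$ has a binding on both sides.
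\end{theorem}

\begin{theorem}[{\cite[Theorem 9.1]{AST}, \cite{Mi}}]\label{thm:AST}
If $G$ is the union of the guts pieces, then $\Vol(M)\ge \frac{V_8}{2}|\chi(\partial G)|$.
\end{theorem}

\begin{definition}\label{def:fibroid}
A \emph{fibroid for} a nonzero class $z\in H_2(M,\partial M;\Q)$ is a properly norm-minimizing surface that represents a positive multiple of $z$ and has no guts pieces. (The term comes from \cite{CS}.)
\end{definition}

Every libroid class has a fibroid. Indeed, by definition \cite{AZ,Zh}, the sutured guts of a primitive class $z$ are obtained as follows. One cuts $M$ along a maximal union $F$ of disjoint, non-parallel, properly norm-minimizing surfaces representing $z$, cuts further along product annuli and product disks, and discards the products. If only solid tori and thickened tori remain, then the double of $N$ along $\partial_0N$ is a graph manifold. A guts piece would double to a hyperbolic piece, so $F$ is a fibroid for $z$. This is our only use of the libroid hypothesis.

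\begin{lemma}\label{lem:page}
Every page of a norm-minimizing surface $X$ is a product $S\times I$ with one end in $X_-$ and the other in $X_+$.
\end{lemma}

\begin{proof}
Otherwise the horizontal boundary $Y$ of some page $W$ lies entirely in one copy of $X$, say $X_+$. Remove $Y$ from $X_+$ and attach the vertical annuli of $W$ that are not in $P$. Since $Y$ is cooriented out of $W$, the result is an oriented surface $X'$ homologous to $X$. It has no sphere or disk components, because we cut and pasted along essential curves. Hence $x([X])\le-\chi(X')=-\chi(X)+\chi(Y)<-\chi(X)$, a contradiction.
\end{proof}

A \emph{compressing annulus} for $X$ to a cusp $T$ is an embedded annulus $B$ with one boundary circle in $T$, meeting $X$ exactly in its other boundary circle, which is essential and not boundary parallel in $X$. The \emph{annular compression} along $B$ cuts $X$ along this circle and attaches two parallel copies of $B$. It preserves the homology class and the Euler characteristic, and all components still have negative Euler characteristic. So the new surface is again norm-minimizing. Its boundary is $\partial X$ together with two oppositely oriented curves on $T$.

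\begin{lemma}\label{lem:compress}
A binding $V$ that meets a cusp $T$ contains a compressing annulus to $T$.
\end{lemma}

\begin{proof}
Let $A\subset T$ be a component of $P$ in $V$. There is an annulus $b$ of $V\cap\partial_0N$ that does not touch $A$. This is clear if $V$ is a collar of $T$. Otherwise $A$ is an annulus and $V$ is a solid torus. The core of $A$ is primitive in $\pi_1(T)$, hence in $\pi_1(M)$. So $A$ is longitudinal, and $V\cap \partial_0N$ has at least three annuli, only two of which touch $A$.

Let $B\subset V$ be an embedded annulus from the core of $b$ to $A$. Suppose that $b$ is boundary parallel in $\partial_0N$. A piece adjacent to $V$ is not a binding, so it meets $\partial_0N$ in surfaces of negative Euler characteristic, and none of these fits between $b$ and the boundary. Hence $b$ itself touches an annulus $A'\subset V$ of $P$. Then $A'\ne A$, and the core of $A'$ is homotopic in $V$ into $A$, which is impossible in a pared manifold. So $B$ is a compressing annulus.
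\end{proof}

\begin{lemma}\label{lem:reach}
Let $F$ be a fibroid. If an essential loop in a binding is homotopic in $M$ into a cusp $T$, then some binding meets $T$.
\end{lemma}

\begin{proof}
Suppose not. Then every component of $P\cap T$ is a vertical annulus of a page. Let $f\colon S^1\times I\to M$ be a homotopy from a loop in $T$ to an essential loop in the interior of a binding. Since $F$ is essential, we may assume that $f^{-1}(F)$ consists of core circles. Choose $f$ with as few circles as possible.

The part of $f$ before the first circle (all of $f$, if there is none) is a singular annulus $f_0$ in $N$. It starts in a vertical annulus $A\subset T$ of a page $S\times I$. Since $\cA$ is essential, we may also assume that $f_0^{-1}(\cA)$ consists of core circles, after moving the far end of $f_0$ within $\partial_0N$ if it lies there. As $\chi(S)<0$, an essential loop in $A$ is not homotopic in $S\times I$ into any other vertical annulus. So $f_0$ stays in the page.

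Therefore $f_0$ does not end in the binding. It ends on a loop in $S\times\partial I$, and this loop is homotopic in $S\times\partial I$ into $\partial A$. Thus the first circle is homotopic within $F$ into $T$. Replace $f_0$ by this homotopy, pushed off $F$ to the side on which $f$ continues. This reduces the number of circles, a contradiction.
\end{proof}

\section{Volume Estimation from Two Cusps}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{thm:twocusps}]
A surface whose components have negative Euler characteristic has at most $3|\chi|$ boundary circles. An annular compression preserves $\chi$, keeps the old boundary circles and adds two more. So after finitely many compressions we reach a norm-minimizing surface $X$ that satisfies the hypothesis and has no compressing annulus. By Lemma \ref{lem:compress}, no binding of $X$ meets $\partial M$.

Call an annulus of $P$ \emph{folded} if it lies between oppositely oriented curves of $\partial X$. Its two boundary circles are then both in $X_+$ or both in $X_-$, so by Lemma \ref{lem:page} it is not in a page. Hence every folded annulus belongs to the parabolic locus of the guts $G$.

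Going around either of the two given cusps, the orientation of $\partial X$ changes at least twice. So there are at least four folded annuli, and $G\cap\partial_0N$ has at least eight boundary circles. Therefore
\[
|\chi(\partial G)|=|\chi(G\cap\partial_0N)|\ge 8/3.
\]
Since $\partial G$ is closed and orientable, $\chi(\partial G)$ is even, so $|\chi(\partial G)|\ge4$. Theorem \ref{thm:AST} gives $\Vol(M)\ge2V_8$.
\end{proof}

\section{Torsion of Fibroids}\label{sec:torsion}

From now on $M$ has three cusps $T_1,T_2,T_3$, and $\pi=\pi_1(M)$. We first choose a representation that tells the cusps apart.

\begin{theorem}[{\cite[Chapter 5]{Th1}; see \cite{NZ}, \cite[Appendix B]{BP}}]\label{thm:deform}
There are a ball $U$ about $0$ in $\C^3$ and representations $\rho_u\colon\pi\to\mathrm{SL}_2(\C)$, $u\in U$, such that $\rho_0$ lifts the holonomy and each function $t_g(u)=\tr\rho_u(g)$ is holomorphic. For $1\ne g\in\pi_1(T_j)$ we have $t_g(u)=\pm2\cosh(u_j\sigma_g(u)/2)$, where $\sigma_g$ is holomorphic and $\sigma_g(0)\ne0$.
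\end{theorem}

\begin{lemma}\label{lem:rep}
There is a representation $\rho\colon\pi\to\mathrm{SL}_2(\C)$ such that, for every $g\ne1$:
\begin{enumerate}
\item $1$ is not an eigenvalue of $\rho(g)$;
\item if $\tr\rho(g)=\tr\rho(h)$ with $1\ne h\in\pi_1(T_j)$, then $g$ is conjugate into $\pi_1(T_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\pi$ is countable, there is a point $u\in U$ at which two functions $t_g,t_h$ agree only if they are identical. Put $\rho=\rho_u$. If $g\neq 1$ and $t_g(0)=\pm2$, then $g$ is parabolic, so it is conjugate into some $\pi_1(T_k)$. Then $t_g$ is nonconstant on the $k$-th coordinate axis and constant on the other two. Hence $t_g\not\equiv t_1=2$, which gives (1). Likewise $t_g\equiv t_h$ forces $k=j$, which gives (2).
\end{proof}

Let $H=H_1(M;\Z)/\text{torsion}$, written multiplicatively, and let $\bar g\in H$ be the image of $g\in\pi$. The rank of $H$ is at least the number of cusps, so at least 3. We identify $H_2(M,\partial M;\Q)$ with $\Hom(H,\Q)$. The Laurent polynomial ring $R=\C[H]$ is a unique factorization domain. Let $K$ be its fraction field, and write $\doteq$ for equality up to a unit of $R$.

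For $z\in\Hom(H,\Q)$ and $0\ne f\in R$, the \emph{leading part} $f_z$ is the sum of the terms of $f$ on which $z$ is largest. The map $f\mapsto f_z$ is multiplicative, so it extends to $K^*$. It is unchanged when $z$ is multiplied by a positive number.

Define $\alpha\colon\pi\to\mathrm{GL}_2(K)$ by $\alpha(g)=\bar g\,\rho(g)$. For $g\ne1$, with $\lambda$ an eigenvalue of $\rho(g)$, put
\begin{equation}\label{eq:d}
d(g)=\det(I-\alpha(g))=(1-\lambda\bar g)(1-\lambda^{-1}\bar g).
\end{equation}
This is nonzero by Lemma \ref{lem:rep}(1).

We call a finite CW pair $(Y,Y')$ mapping to $M$ \emph{acyclic} if its chain complex twisted by $\alpha$ is acyclic. It then has a Reidemeister torsion $\tau(Y,Y')\in K^*$, defined up to units of $R$. We use the following standard facts \cite{Tu}.
\begin{enumerate}
\item[(T1)] Torsion is invariant under subdivision and collapse, and multiplicative in short exact sequences. A circle representing $g\ne1$ is acyclic with torsion $d(g)^{-1}$. A $\pi_1$-injective torus is acyclic with torsion $1$.
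\item[(T2)] A based complex is acyclic if and only if its boundary matrices have nonsingular square submatrices that together use each basis element exactly once, as a row or as a column. Its torsion is then, up to sign, the alternating product of their determinants \cite[Section 2]{Tu}.
\end{enumerate}

Let $V$ be a binding of a fibroid $F$. Let $s_V$ be the core of an annulus of $V\cap\partial_0N$, and let $k_V$ be the number of these annuli that lie in $F_-$. Put
\[
\delta_V=\begin{cases} d(s_V)^{k_V} & \text{if $V$ is a collar,}\\
d(s_V)^{k_V}/d(c_V) & \text{if $V$ is a solid torus with core $c_V$.}\end{cases}
\]

\begin{lemma}\label{lem:leading}
Let $F$ be a fibroid for $z$. Then $k_V\ge1$ and $\delta_V\in R$ for every binding $V$. The manifold $M$ is acyclic, and its torsion $\tau=\tau(M)$ satisfies
\[
\tau_z\doteq\prod_V\delta_V .
\]
\end{lemma}

\begin{proof}
Every annulus of $\cA$ borders a page, so by Lemma \ref{lem:page} it runs from $F_-$ to $F_+$. So does every annulus of $P$, since $F$ is properly norm-minimizing. Hence the annuli of $V\cap\partial_0N$ lie alternately in $F_-$ and $F_+$, and $k_V\ge1$. In a solid torus $s_V$ is a power of $c_V$, so $d(c_V)$ divides $d(s_V)$. Thus $\delta_V\in R$.

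Each page and each annulus of $\cA$ collapses onto its intersection with $F_-$. By (T1) and Mayer--Vietoris, $(N,F_-)$ is therefore acyclic, with
\[
\tau(N,F_-)\doteq\prod_V\tau(V,V\cap F_-)\doteq\prod_V\frac{\tau(V)}{\tau(V\cap F_-)}\doteq\prod_V\delta_V .
\]

It remains to compare $(N,F_-)$ with $M$. Rescale $z$ so that $z=[F]$, and triangulate $M$ with $F$ as a subcomplex. The cells of $M$ correspond to the cells of $N$ outside $F_-$. In the universal cover of $M$, assign integer heights to the regions complementary to the preimage of $F$, increasing by one in the direction of the coorientation. Give a cell lying over $F$ the height of the region just below it. Then $g\in\pi$ raises heights by $z(\bar g)$. The boundary operator never raises height, and its height-preserving part is the boundary operator of $(N,F_-)$.

Lift every cell of $M$ to height zero. Each twisted boundary matrix of $M$ then has the form $D+D'$. Here $D$ is the boundary matrix of $(N,F_-)$, and $z$ is zero on all monomials of $D$ and negative on all monomials of $D'$. So a nonzero minor of $D$ is the leading part of the corresponding minor of $D+D'$. Choose submatrices as in (T2) for $(N,F_-)$ and use the same rows and columns for $M$. This shows that $M$ is acyclic and that $\tau_z\doteq\tau(N,F_-)$.
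\end{proof}

\section{Volume of 3-Cusped Manifolds with Libroid Classes}\label{sec:main}

Assume now that every nonzero class is libroid, and hence has a fibroid. By Lemma \ref{lem:leading} and \eqref{eq:d}, for every $z\ne0$ the leading part $\tau_z$ is, up to a unit, a quotient of products of nonzero \emph{binomials} $1-ah$, with $a\in\C^*$ and $h\in H$.

Let $v\in H$ be primitive, let $\mu\in\C^*$, and put $p=1-\mu v$. The quotient $R/(p)$ is a Laurent polynomial ring in one variable fewer. Hence $p$ is prime, and
\begin{equation}\label{eq:divides}
p\mid 1-ah\quad\Longleftrightarrow\quad h=v^n\text{ and }a=\mu^n\text{ for some }n\in\Z .
\end{equation}
Write $\ord_p$ for the multiplicity of $p$ in an element of $K^*$, and put
\[
v^\perp=\{z\in\Hom(H,\Q): z(v)=0\}.
\]

\begin{lemma}\label{lem:zone}
The integer $\ord_p\tau_z$ is the same for all nonzero $z\in v^\perp$.
\end{lemma}

\begin{proof}
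Since $\dim v^\perp\ge2$, any two nonzero classes in $v^\perp$ are joined by at most two segments in $v^\perp\setminus\{0\}$. So consider one such segment, and write $\tau=f/g$ with $f,g\in R$. Finitely many rational points, including the endpoints, divide the segment into open intervals on each of which the classes order the monomials of $f$ and $g$ in a fixed way. On each interval $\tau_z$ is constant. If $w$ is a division point and $w'$ lies in an adjacent interval, then $\tau_{w'}=(\tau_w)_{w'}$.

The $w'$-leading part of a binomial $1-ah$ is the binomial itself if $w'(h)=0$, and a unit otherwise. By \eqref{eq:divides}, binomials divisible by $p$ fall under the first case. So taking the $w'$-leading part does not change $\ord_p$ of any binomial. As $\tau_w$ is a unit times a quotient of products of binomials, $\ord_p\tau_{w'}=\ord_p\tau_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
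If a nonzero class vanishes on $H_1(T)$, then a fibroid for it misses $T$, since its boundary curves on $T$ would all be oriented alike. The piece containing $T$ is then a collar binding. So if the image of $H_1(T)$ in $H$ has rank at most one, we can take $E_T$ to be the annihilator of that image.

Suppose instead that $H_1(T)$ injects into $H$. Since $H$ has rank at least 3, there is a class $y\ne0$ vanishing on $H_1(T)$. A fibroid for $y$ has a collar binding $V$ at $T$. Put $s=s_V\in\pi_1(T)$, and write $\bar s=v^m$ with $v$ primitive and $m\ge1$. Choose $\mu$ so that $\mu^m$ is an eigenvalue of $\rho(s)$, and put $p=1-\mu v$. Then $p$ divides $d(s)$, so $\ord_p\tau_y>0$ by Lemma \ref{lem:leading}. Note that $y\in v^\perp$. We take $E_T=v^\perp$.

Let $F$ be a fibroid for a nonzero $z\in v^\perp$. By Lemma \ref{lem:zone}, $\ord_p\tau_z>0$. By Lemma \ref{lem:leading}, $p$ divides $d(g)$, where $g=s_{V'}$ for some binding $V'$ of $F$. By \eqref{eq:d} and \eqref{eq:divides}, $\rho(g)$ has an eigenvalue $\mu^n$ with $n\in\Z$, and $n\ne0$ by Lemma \ref{lem:rep}(1). Now $\rho(g^m)$ and $\rho(s^n)$ share the eigenvalue $\mu^{mn}$, so they have the same trace. By Lemma \ref{lem:rep}(2), the essential loop $g^m$ in $V'$ is homotopic into $T$. By Lemma \ref{lem:reach}, some binding of $F$ meets $T$.
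\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H_2(M,\partial M;\Q)$ has dimension at least 3, there is a nonzero class $z\in E_{T_1}\cap E_{T_2}$. Let $F$ be a fibroid for $z$. By Theorem \ref{thm:plane}, it has bindings $V_1$ and $V_2$ meeting $T_1$ and $T_2$ respectively. They are distinct, because no essential loop in $T_1$ is homotopic into $T_2$. By Lemma \ref{lem:compress}, they contain disjoint compressing annuli $B_1$ and $B_2$, to $T_1$ and $T_2$, for the norm-minimizing surface $F_+\cup F_-$, which represents $2[F]$.

Compress along $B_1$. The new boundary curves lie on $T_1$, so they are not homotopic to the core of $B_2$, and $B_2$ is still a compressing annulus. Compress along $B_2$. The result is a norm-minimizing surface with boundary curves of both orientations on $T_1$ and on $T_2$. Theorem \ref{thm:twocusps} gives $\Vol(M)\ge2V_8$.
\end{proof}

\begin{remark}\label{rem:sharp}
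The Borromean rings complement has volume $2V_8$ \cite{Th1}, and all of its classes are libroid (compare \cite[Example 7.3]{AZ}). To see this, view it as the complement in the 3-torus of three disjoint circles parallel to the coordinate axes. A primitive class $(a,b,c)$ has norm $|a|+|b|+|c|$ \cite{Th2}, which is realized by the punctured fibers of the corresponding linear fibration. If all three circles are transverse to the fibers, the class is fibered. Otherwise the non-transverse circles lie in distinct fibers. Cutting along fibers between them leaves products with one horizontal curve drilled out, and the sutured guts of each is a thickened torus. So the constant in Theorem \ref{thm:main} is best possible.
\end{remark}

\begin{thebibliography}{GMM}

\bibitem[Ag]{Ag} I. Agol, \emph{The minimal volume orientable hyperbolic 2-cusped 3-manifolds}, Proc. Amer. Math. Soc. 138 (2010), 3723--3732.

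\bibitem[AD]{AD} I. Agol and N. Dunfield, \emph{Certifying the Thurston norm via $\mathrm{SL}(2,\C)$-twisted homology}, arXiv:1501.02136.

\bibitem[AST]{AST} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007), 1053--1077.

\bibitem[AZ]{AZ} I. Agol and Y. Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem[BFH]{BFH} F. Ben Aribi, S. Friedl and G. Herrmann, \emph{The leading coefficient of the $L^2$-Alexander torsion}, arXiv:1806.10965.

\bibitem[BP]{BP} M. Boileau and J. Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem[CaM]{CaM} R. Canary and D. McCullough, \emph{Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups}, Mem. Amer. Math. Soc. 172 (2004), no. 812.

\bibitem[CM]{CM} C. Cao and G. R. Meyerhoff, \emph{The orientable cusped hyperbolic 3-manifolds of minimum volume}, Invent. Math. 146 (2001), 451--478.

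\bibitem[CS]{CS} M. Culler and P. Shalen, \emph{Volumes of hyperbolic Haken manifolds, I}, Invent. Math. 118 (1994), 285--329.

\bibitem[Du]{Du} J. Duan, \emph{Guts determine the leading coefficients of $L^2$-Alexander torsions}, arXiv:2311.04115.

\bibitem[FK]{FK} S. Friedl and T. Kim, \emph{Taut sutured manifolds and twisted homology}, arXiv:1209.0254.

\bibitem[GMM]{GMM} D. Gabai, R. Meyerhoff and P. Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. 22 (2009), 1157--1215.

\bibitem[JS]{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem[Jo]{Jo} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[Mi]{Mi} Y. Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology 33 (1994), 613--629.

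\bibitem[Mo]{Mo} J. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984, 37--125.

\bibitem[NZ]{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem[Th1]{Th1} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Th2]{Th2} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem[Tu]{Tu} V. Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser, 2001.

\bibitem[Yo]{Yo} K. Yoshida, \emph{The minimal volume orientable hyperbolic 3-manifold with 4 cusps}, Pacific J. Math. 266 (2013), 457--476.

\bibitem[Zh]{Zh} Y. Zhang, \emph{Guts and the minimal volume orientable hyperbolic 3-manifold with 3 cusps}, arXiv:2304.09950.

\end{thebibliography}

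\end{document}
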